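\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\hh}{\mathbf{h}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\Dh}{\Diamond_\hh}
\newcommand{\Dv}{\Diamond_\vv}
\newcommand{\Sh}{\mathsf{S}_\hh}
\newcommand{\Sv}{\mathsf{S}_\vv}
\newcommand{\E}{\mathsf{E}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\su}{\mathsf{s}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\Diff}{\mathbf{Diff}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\F}{\mathfrak F}
\newcommand{\G}{\mathfrak G}
\newcommand{\Hh}{\mathfrak H}
\newcommand{\M}{\mathfrak M}
\newcommand{\Cc}{\mathcal C}
\newcommand{\fm}[1]{\mathsf{#1}}

\begin{document}

\title{Sahlqvist axiomatisations for two-dimensional\\ modal logics with counting}
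\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the modal counterparts of two-variable first-order logic with counting and of its fragments. Hampson, Kikot, Kurucz and Marcelino gave infinite Sahlqvist axiomatisations for $\Diff\times\Diff$ and its square version, where one counts to two and has no equality, substitution or transposition. We give an explicit Sahlqvist axiomatisation for the full logic, as part of a classification. Allow counting to any $k$ with $2\le k\le\omega$, and any combination of equality, substitution and transposition. Then the logic of a class of rectangles with arbitrarily large shorter sides is Sahlqvist axiomatisable iff the class contains an infinite square and the combination is not transposition alone. For finite $k$, none of these Sahlqvist logics is finitely axiomatisable. We also give Sahlqvist axiomatisations for the products of $\Diff$ with Horn logics such as $\mathbf K$, $\mathbf{K4}$ and $\mathbf{S4}$.
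\end{abstract}

\section{Introduction}

In a product of two Kripke frames, formulas are evaluated at pairs and each modal operator changes one coordinate \cite{GS,GKWZ}. If a coordinate may be changed to any value, the result is a propositional form of two-variable first-order logic. This paper is about finding well-behaved axioms for such logics when the operators can also count.

Sahlqvist axioms are especially useful, being canonical and having first-order correspondents. But a canonical logic need not have such axioms, or even canonical ones \cite{HV}. While $\mathbf{S5}\times\mathbf{S5}$ is axiomatised by finitely many Sahlqvist formulas \cite{HMT}, every axiomatisation of the canonical logic $\mathbf{S5}^3$ includes infinitely many non-canonical formulas \cite{BH}. So general methods for producing axioms, such as that of \cite{Hod}, cannot guarantee Sahlqvist ones.

Hampson, Kikot, Kurucz and Marcelino \cite{HKKM} found two logics lying between these extremes. Let $\Diff$ be the logic of the operator `at some other point'. They proved that $\Diff\times\Diff$ and its square version have Sahlqvist axiomatisations, but no finite ones. Their proof sorts the finite building blocks of frames into fifteen types, derives a system of integer constraints, and excludes each reason for its unsolvability by a formula. The square logic captures only a small part of two-variable logic with counting: it counts to two, and lacks equality, substitution and transposition of variables. The richer languages are left as an open problem in \cite[\S8, item~6]{HKKM}. We know of no subsequent progress on it. Decidability of the full logic has long been known \cite{GOR}, and the axiomatisation results for products in \cite{BK,SS} concern languages without counting.

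We solve this problem for every counting threshold, finite or not, and all eight combinations of the three missing features. Seven of the combinations, the full language among them, have Sahlqvist axiomatisations. The eighth, transposition alone, has none. Our theorem is also stronger in the original bimodal language. It applies to every class of rectangles containing an infinite square, and so to continuum many logics instead of two. For $\Diff\times\Diff$ itself it gives a single scheme of implications with neither boxes nor negations.

The method also applies to products with only one counting component. By \cite[Thm.~1]{HKKM}, logics like $\mathbf K\times\Diff$ and $\mathbf{S4}\times\Diff$ are not finitely axiomatisable, but no axioms for them are given there. We provide Sahlqvist axioms for $L\times\Diff$ whenever $L$ is a Horn logic. This complements the theorem of Gabbay and Shehtman \cite{GS} on products of two Horn logics.

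In algebraic terms, we add counting operations to the two-dimensional diagonal-free, cylindric, polyadic and polyadic equality set algebras. Each of the resulting varieties is defined by Sahlqvist equations.

\section{Results and proof methods}\label{results}

Throughout, $2\le k\le\omega$ is the counting threshold, and $\tau\subseteq\{\se,\su,\st\}$ records which of equality, substitution and transposition are in the language. The intended frames are \emph{rectangles} $U\times V$, with $U=V$ whenever $\tau\ne\emptyset$. A rectangle is a \emph{square} if $|U|=|V|$. We write $\Log\Cc$ for the logic of a class $\Cc$ of frames. Full definitions are in \S\ref{prelim}.

\subsection{Non-finite axiomatisability}

\begin{theorem}\label{t:nonfin}
Let $k$ be finite.
\begin{itemize}
\item[\rm(i)] For any $\tau$, no logic between the logic of all rectangles and $\Log\{\omega\times\omega\}$ (inclusive) has an axiomatisation with finitely many propositional variables.
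\item[\rm(ii)] For $\tau=\emptyset$, the logic of all squares has no such axiomatisation over the logic of all rectangles.
\end{itemize}
\end{theorem}

This is proved in \S\ref{nonfin} by adapting the pigeonhole argument of \cite[\S5]{HKKM}.

\subsection{Infinite canonical axiomatisations}\label{method}

Let $[n]=\{1,\dots,n\}$. For a rectangle $\G=U\times V$, a class $\Cc$ of rectangles and a positive integer $d$, put
\[
\G|d=[\min(|U|,d)]\times[\min(|V|,d)],\qquad \Cc_d=\{\G|d:\G\in\Cc\}.
\]
Let $\overline\Cc$ consist of the countable rectangles $\G$ such that $\G|d\in\Cc_d$ for every $d$. If $\Cc$ is the class of all rectangles or of all squares, then $\overline\Cc$ is just the class of its countable members. Our main result is the following.

\begin{theorem}\label{t:main}
Let $2\le k\le\omega$ and $\tau\ne\{\st\}$, and let $\Cc$ be any class of rectangles containing an infinite square.
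\begin{itemize}
\item[\rm(i)] $\Log\Cc$ is axiomatised by the Sahlqvist formulas \eqref{sizeax}. They can be listed effectively whenever $\Cc_d$ is computable from $d$.
\item[\rm(ii)] The frames for $\Log\Cc$ form an elementary class.
\item[\rm(iii)] The countable rooted frames for $\Log\Cc$ are exactly the p-morphic images of members of $\overline\Cc$.
\item[\rm(iv)] If $\Cc$ is the class of all rectangles, then the simpler formulas \eqref{rectax} suffice. These are implications between existential formulas, with consequents of modal depth at most three.
\end{itemize}
\end{theorem}

Theorems~3 and 4 and Corollary~5 of \cite{HKKM} concern the cases where $k=2$, $\tau=\emptyset$, and $\Cc$ consists of all rectangles or all squares. Full two-variable logic with counting is the case $k=\omega$, $\tau=\{\se,\su,\st\}$ of (iv).

Neither hypothesis can be dropped. Call $\Cc$ \emph{large} if, for each $n<\omega$, it has a member with both sides of size at least $n$.

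\begin{theorem}\label{t:iff}
The logic of a large class $\Cc$ of rectangles is Sahlqvist axiomatisable iff $\tau\ne\{\st\}$ and $\Cc$ contains an infinite square.
\end{theorem}

By a \emph{Horn logic} we mean a unimodal logic axiomatised by variable-free formulas and by Sahlqvist formulas that correspond to universal Horn sentences. We write $\Diff_k$ for the version of $\Diff=\Diff_2$ that counts to $k$.

\begin{theorem}\label{t:horn}
For every Horn logic $L$ and $2\le k\le\omega$, the product $L\times\Diff_k$ is axiomatised by the axioms of $L$ together with the Sahlqvist formulas \eqref{hornax}, which do not depend on $L$.
\end{theorem}

According to \cite[Thm.~1]{HKKM}, $L\times\Diff$ is not finitely axiomatisable for any Kripke complete $L\subseteq\mathbf{S5}$. So we obtain:

\begin{corollary}
For every Horn logic $L\subseteq\mathbf{S5}$, such as $\mathbf K$, $\mathbf T$, $\mathbf{KB}$, $\mathbf{K4}$ or $\mathbf{S4}$, the logic $L\times\Diff$ is Sahlqvist axiomatisable but not finitely axiomatisable.
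\end{corollary}

Theorem~\ref{t:main} is proved in \S\ref{rect} and \S\ref{classes}, Theorem~\ref{t:iff} in \S\ref{sharp}, and Theorem~\ref{t:horn} in \S\ref{horn}. For Theorem~\ref{t:main} we use the same reduction as \cite[\S2.2]{HKKM}. By the Sahlqvist and L\"owenheim--Skolem theorems, a set $\Sigma$ of Sahlqvist formulas defines an elementary class of frames, and axiomatises the logic of the countable rooted members of this class. So it is enough to show:
\begin{itemize}
\item[(ax1)] $\Sigma\subseteq\Log\Cc\subseteq\Log\overline\Cc$;
\item[(ax2)] every countable rooted frame for $\Sigma$ is a p-morphic image of a member of $\overline\Cc$.
\end{itemize}

The difference lies in (ax2), where we do not classify the obstructions. Our axioms say that every finite tree of witnesses can be placed in a rectangle. A limit of such placements labels part of a rectangle with points of the frame, and already provides all witnesses in the rows and columns it meets. The axioms then supply points that can fill the gaps without disturbing any count.

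\section{Preliminaries}\label{prelim}

We use standard notions of modal logic with operators of arbitrary finite arity \cite{BRV}. A \emph{frame} $\F$ is a non-empty set $W$ with an $(n+1)$-ary relation $R_\Delta$ for each $n$-ary operator $\Delta$. The formula $\Delta(\phi_1,\dots,\phi_n)$ holds at $w$ iff $R_\Delta(w,w_1,\dots,w_n)$ for some points $w_j$ satisfying $\phi_j$. A \emph{p-morphism} is a homomorphism $\pi$ with the \emph{backward condition}: if $R_\Delta(\pi(s),w_1,\dots,w_n)$, then $R_\Delta(s,s_1,\dots,s_n)$ for some $s_j$ with $\pi(s_j)=w_j$. All logics are normal, and sets of axioms are not required to be recursive.

A formula is \emph{existential} if it is built from variables, $\top$ and $\bot$ by $\land$, $\lor$ and the operators $\Delta$. It is \emph{positive} if boxes are allowed as well. An implication from an existential formula to a positive one is a Sahlqvist formula. The Sahlqvist theorems \cite[Thms.~3.54, 4.42]{BRV} say that each Sahlqvist formula defines a first-order property of frames, and is valid in the canonical frame of every logic containing it.

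\subsection{Rectangles}

Our language has $n$-ary operators $\Dh(\phi_1,\dots,\phi_n)$ and $\Dv(\phi_1,\dots,\phi_n)$ for all $1\le n<k$. We denote their relations by $R_\hh$ and $R_\vv$, whatever the arity. Tuples tested for membership in them are always finite, with at least $2$ and at most $k$ entries. In addition there is a nullary operator $\delta$ if $\se\in\tau$, there are unary operators $\Sh,\Sv$ if $\su\in\tau$, and there is a unary operator $\otimes$ if $\st\in\tau$.

A \emph{rectangle} is a frame on a non-empty set $U\times V$ of \emph{cells}, with $U=V$ if $\tau\neq\emptyset$. Its \emph{row} $v$ is $U\times\{v\}$ and its \emph{column} $u$ is $\{u\}\times V$. The relations are as follows:
\begin{itemize}
\item $R_\hh$ holds of pairwise distinct cells in one row, and $R_\vv$ of pairwise distinct cells in one column;
\item $R_\delta$ is the set of \emph{diagonal} cells $(u,u)$;
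\item the relations of $\Sh$, $\Sv$ and $\otimes$ are the functions sending $(u,v)$ to $(v,v)$, $(u,u)$ and $(v,u)$, respectively.
\end{itemize}
For $k=2$ and $\tau=\emptyset$, rectangles are the products of difference frames of \cite{HKKM}. The \emph{dual} of a definition or statement is obtained by exchanging the two directions. For $i=\hh,\vv$ we put $\Diamond_i^+\phi=\phi\lor\Diamond_i\phi$ and $\Box_i^+\phi=\phi\land\Box_i\phi$. In a rectangle, $\E\phi=\Dh^+\Dv^+\phi$ says that $\phi$ holds somewhere.

Polyadic operators are simply a way of counting with normal modalities. For $1\le n<k$, the graded modality `at least $n+1$ cells of this row satisfy $\phi$' is
$\Dh^{\ge n+1}\phi=\Dh^+(\phi\land\Dh(\phi,\dots,\phi))$, with $n$ arguments, and $\Dh^{\ge1}$ is $\Dh^+$. Conversely, by Hall's marriage theorem, $\Dh(\phi_1,\dots,\phi_n)$ is equivalent in rectangles to
\[
\bigwedge_{\emptyset\ne J\subseteq[n]}\bigl(\Dh^{\ge|J|+1}\phi_J\lor(\neg\phi_J\land\Dh^{\ge|J|}\phi_J)\bigr),\qquad\text{where }\phi_J=\bigvee_{j\in J}\phi_j .
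\]
Thus for $k=\omega$ and $\tau=\{\se,\su,\st\}$ we have a notational variant of two-variable first-order logic with equality and counting quantifiers, over binary predicates. By the L\"owenheim--Skolem theorems, all infinite squares have the same logic, for any $k$ and $\tau$.

\subsection{Trees}

A \emph{tree} is a frame built from a single root by repeatedly choosing a node $t$ and an $n$-ary operator $\Delta$, and adding an \emph{edge} $R_\Delta(t,t_1,\dots,t_n)$ with $t_1,\dots,t_n$ new and distinct. (For $n=0$ this only marks $t$.) A \emph{subtree} results from performing only some of these steps. For a finite tree $T$, take a variable $p_t$ for each node, and define
\[
\fm{tree}_t=p_t\land\bigwedge_{R_\Delta(t,t_1,\dots,t_n)}\Delta(\fm{tree}_{t_1},\dots,\fm{tree}_{t_n}).
\]
Let $\fm{tree}_T$ be this formula for the root. It holds at a point $w$ of a model iff some homomorphism from $T$ sends the root to $w$ and each $t$ to a point satisfying $p_t$.

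For every point $r$ of a frame $\F$, unravelling gives a tree $T^\infty$ and a p-morphism $g:T^\infty\to\F$ sending the root to $r$. If $\F$ is countable and rooted at $r$, then $T^\infty$ is countable and $g$ is onto.

\section{Grids and their layouts}\label{grids}

In this section we extend the grids of bi-clusters of \cite[\S4]{HKKM} to our languages. Reflexivity and irreflexivity are replaced by multiplicities, as in the quasistates of \cite{Ham}.

Let $\F$ be any frame and $i\in\{\hh,\vv\}$. The \emph{multiplicity} $m_i(w)\le k$ of a point $w$ is the supremum of those $n$ for which $n=1$ or the tuple $(w,\dots,w)$ of length $n$ is in $R_i$. We call $w$ \emph{$i$-exact} if $m_i(w)<k$, and \emph{free} if it is neither $\hh$-exact nor $\vv$-exact. An \emph{$i$-line} is a p-morphism to $(W,R_i)$ from a non-empty set $I$ with the relations `pairwise distinct'.

\begin{lemma}\label{l:line}
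A map $\lambda:I\to W$ is an $i$-line iff, for all tuples with $w_0\in\lambda(I)$,
\[
R_i(w_0,\dots,w_n)\iff\text{each $w\in W$ is listed at most $|\lambda^{-1}(w)|$ times in }(w_0,\dots,w_n).
\]
In this case $\lambda(I)=\{w\}\cup\{w':R_i(w,w')\}$ and $m_i(w)=\min(k,|\lambda^{-1}(w)|)$, for all $w\in\lambda(I)$.
\end{lemma}

\begin{proof}
The right-hand side holds iff the tuple is the image of a tuple of distinct elements, and then the first of these can be any preimage of $w_0$. So the two implications are the backward and the homomorphism condition. For the last claim, consider pairs and constant tuples.
\end{proof}

A \emph{grid} is a frame partitioned into non-empty \emph{clusters} $C_{xy}$ ($x\in X$, $y\in Y$) so that the following hold, where $C_{*y}=\bigcup_xC_{xy}$ and $C_{x*}=\bigcup_yC_{xy}$.
\begin{itemize}
\item[(g1)] A tuple is in $R_\hh$ iff it lies within one set $C_{*y}$ and lists each $w$ at most $m_\hh(w)$ times; and dually.
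\item[(g2)] If $\tau\ne\emptyset$, then $X=Y$ and there are points $o_x\in C_{xx}$ such that $m_\hh(o_x)=1$ iff $m_\vv(o_x)=1$. Moreover:
\begin{itemize}
\item if $\se\in\tau$, then $R_\delta=\{o_x:x\in X\}$ and $m_\hh(o_x)=1$ for all $x$;
\item if $\su\in\tau$, then the relations of $\Sh$ and $\Sv$ are the functions sending $C_{xy}$ to $o_y$ and to $o_x$, respectively;
\item if $\st\in\tau$, then the relation of $\otimes$ is an involution $w\mapsto\breve w$ that maps $C_{xy}$ onto $C_{yx}$, fixes each $o_x$, and satisfies $m_\hh(\breve w)=m_\vv(w)$.
\end{itemize}
\end{itemize}
If $\tau=\emptyset$ we take $X$ and $Y$ to be disjoint. A cluster is \emph{rigid} if it is finite and has no free point.

Suppose the sides of a rectangle are partitioned into non-empty \emph{parts} $U_x$ ($x\in X$) and $V_y$ ($y\in Y$), with $U_x=V_x$ if $\tau\ne\emptyset$. We call the sets $U_x\times V_y$ \emph{blocks}. A \emph{layout} of the grid is a labelling $\lambda:U\times V\to W$ such that:
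\begin{itemize}
\item[(l1)] The labels in $U_x\times V_y$ belong to $C_{xy}$. Counting up to $k$, each $w\in C_{xy}$ occurs $m_\hh(w)$ times in every row of this block, and $m_\vv(w)$ times in every column of it.
\item[(l2)] If $\tau\ne\emptyset$, then $\lambda(u,u)=o_x$ for $u\in U_x$. If $\st\in\tau$ and $\lambda(u,v)=w$, then $\lambda(v,u)=\breve w$.
\end{itemize}
Every layout is an onto p-morphism: use Lemma~\ref{l:line} for $R_\hh$ and $R_\vv$, and (g2) for the other relations. (If $\se\in\tau$, then $o_x$ occurs at most once in a row, hence only on the diagonal.) Conversely, for $\tau=\emptyset$, Lemma~\ref{l:line} shows that every p-morphism from a rectangle onto a grid is a layout, once rows and columns are grouped by their sets of labels.

Call a block $U_x\times V_y$ \emph{loose} if both $U_x$ and $V_y$ are infinite and $C_{xy}$ is not rigid. Such blocks can always be labelled, by a variant of the game in \cite[\S4.1]{HKKM}.

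\begin{lemma}\label{l:loose}
Suppose the grid and the partitioned rectangle are countable. Every labelling of the non-loose blocks that satisfies {\rm(l1)} and {\rm(l2)} on them extends to a layout.
\end{lemma}

\begin{proof}
We treat the loose blocks separately. If $\st\in\tau$ and $x\ne y$, we label only one of $U_x\times V_y$ and $U_y\times V_x$, and obtain the other by (l2). If $\tau\ne\emptyset$ and $x=y$, we call the block diagonal and begin by putting $o_x$ in all its diagonal cells. If in addition $\st\in\tau$, then whenever we write $w$ in $(u,v)$ we also write $\breve w$ in $(v,u)$.

Now proceed in $\omega$ steps, scheduling each of the following tasks infinitely often.
\begin{itemize}
\item[(a)] Given a cell, if it is still empty, write a free point of $C_{xy}$ in it. If there is no free point, then $C_{xy}$ is infinite, and we write a point of it not used so far.
\item[(b)] Given a row $v$ and $w\in C_{xy}$, if $w$ occurs fewer than $m_\hh(w)$ times in the row, write $w$ in $(u,v)$. Here $u\in U_x$ is a column in which no earlier step has written, with $u\ne v$ in a diagonal block.
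\item[(c)] The dual of (b).
\end{itemize}
It suffices to check that an $\hh$-exact point never exceeds its multiplicity in a row, and dually. This is clear for (a), and for row $v$ in (b). After (b), column $u$ contains $w$ once, unless the block is diagonal and $w=o_x$, when it contains $w$ twice. In that case the task was only carried out because $m_\hh(o_x)>1$, and so $m_\vv(o_x)>1$ by (g2). Finally, a mirrored cell $(v,u)$ shares no row or column with $(u,v)$, and its label is harmless by symmetry.
\end{proof}

\begin{lemma}\label{l:rigid}
If a grid has a layout, then in each rigid cluster either all points are $\hh$-exact or all points are $\vv$-exact.
\end{lemma}

\begin{proof}
Suppose $C_{xy}$ is rigid, $a\in C_{xy}$ is not $\hh$-exact and $b\in C_{xy}$ is not $\vv$-exact. We work in the block $U_x\times V_y$. Each column has the same finite number $n$ of cells with $\vv$-exact labels, and also contains $b$. So we can fix $n+1$ rows. Every column has, in one of these rows, a label that is not $\vv$-exact and hence is $\hh$-exact. These rows have only finitely many cells with $\hh$-exact labels, so $U_x$ is finite. Dually, $V_y$ is finite.

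The point $a$ is $\vv$-exact. It occurs exactly $m_\vv(a)$ times in each column and more often in each row, so $|V_y|<|U_x|$. Counting $b$ gives the opposite inequality, a contradiction.
\end{proof}

\section{Non-finite axiomatisability}\label{nonfin}

Here we prove Theorem~\ref{t:nonfin}. We use the case $\tau=\emptyset$ of Theorem~\ref{t:main}(iii), whose proof does not depend on this section.

(i) Let $\F_n$ be the grid with the single cluster $\{o,a,b,c_1,\dots,c_n\}$, where $(m_\hh,m_\vv)$ is $(2,1)$ at $a$, is $(1,2)$ at $b$, and is $(1,1)$ elsewhere. The point required by (g2) is $o$. The involution exchanges $a$ and $b$ and fixes the other points.

The reduct of $\F_n$ to $\tau=\emptyset$ has no layout. Indeed, one side of a layout on $U\times V$ would be finite by Lemma~\ref{l:rigid}, while counting $o$ gives $|U|=|V|$ and counting $a$ gives $|U|\ge2|V|$. So $\F_n$ refutes a formula that is valid in all rectangles.

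On the other hand, let $n\ge k\cdot2^m$ and take a valuation of $m$ variables in $\F_n$. Some $k$ of the points $c_j$ satisfy the same variables. Identify them to a single free point, obtaining a grid $\F'$. By (g1) and (g2) the quotient map is a p-morphism, and the valuation is the preimage of a valuation in $\F'$. By Lemma~\ref{l:loose}, $\F'$ has a layout on $\omega\times\omega$. Hence every formula of $\Log\{\omega\times\omega\}$ with at most $m$ variables is valid in $\F_n$. No set of such formulas can therefore axiomatise a logic containing the logic of all rectangles.

(ii) Let $\Hh_n$ be the grid with $|X|=2$, $|Y|=1$, $n$ points in each cluster, and all multiplicities $1$. Two Latin squares side by side form a layout of $\Hh_n$, and every layout of it has $2n$ columns and $n$ rows. So $\Hh_n$ is a frame for the logic of rectangles, but not for that of squares. If $n\ge k\cdot 2^m$, we can identify $k$ points in each cluster as above. Thus $\Hh_n$ validates every formula with at most $m$ variables that is valid in all squares.\qed

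\section{Infinite canonical axiomatisation for all rectangles}\label{rect}

In this section and the next, $\tau\ne\{\st\}$ and $\Cc$ is a class of rectangles containing an infinite square. Here we prove Theorem~\ref{t:main}(iv), by a construction that will be used again in \S\ref{classes}.

\subsection{Sahlqvist formulas}

Let $f$ be a homomorphism from a finite tree $T$ to a finite rectangle $\G$. For each cell $c$ of $\G$, let
\[
P_c=\bigwedge_{f(t)=c}p_t,\qquad
\fm{star}_c=P_c\land\bigwedge_{R_\Delta(c,c_1,\dots,c_n)}\Delta(P_{c_1},\dots,P_{c_n}),
\]
and put $\fm{cells}_f=\bigwedge_{c\in\G}\E\,\fm{star}_c$. The conjunction in $\fm{star}_c$ ranges over all operators and all related tuples of $\G$ starting with $c$; it is finite even when $k=\omega$. Note that $P_c=\top$ if $c\notin f(T)$. For every finite tree $T$ and every $d\ge2|T|$, we take the axiom
\begin{equation}\label{rectax}
\fm{tree}_T\ \to\ \bigvee_{\G\in\Cc_d}\ \bigvee_{f:T\to\G}\fm{cells}_f,
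\end{equation}
where $f$ ranges over homomorphisms.

\begin{example}
No separate basic axioms are needed. The tree $t_0R_\hh t_1$ makes the binary relation $R_\hh$ symmetric, since every disjunct implies $\E(p_{t_1}\land\Dh p_{t_0})$. For the tree $t_0R_\hh t_1R_\vv t_2$, each $f$ occupies three corners of a $2\times 2$ array of cells. The fourth corner contributes $\E(\Dv p_{t_0}\land\Dh p_{t_2})$, which leads to commutativity.
\end{example}

\begin{lemma}\label{l:sound}
The formulas \eqref{rectax} are valid in $\Cc$.
\end{lemma}

\begin{proof}
Suppose $\fm{tree}_T$ holds somewhere in a model on $\G'\in\Cc$, as witnessed by $f:T\to\G'$. As $d\ge2|T|$, the image of $f$ lies in a subrectangle $\G$ of $\G'$ that we may identify with $\G'|d$. Each $P_c$ holds at $c$, hence so does $\fm{star}_c$. Thus $\fm{cells}_f$ holds everywhere.
\end{proof}

\subsection{From trees to layouts}\label{limit}

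Let $\F$ be a countable frame with root $r$ that validates \eqref{rectax}, and let $g:T^\infty\to\F$ be its unravelling. Write $T^\infty$ as the union of finite subtrees $T_0\subseteq T_1\subseteq\cdots$, and let $d_j=2|T_j|+j$. Define a model $\M$ on $\F$ by
\[
\M(p_t)=\{g(t)\}.
\]
Each $\fm{tree}_{T_j}$ holds at $r$. So we can choose $\G_j\in\Cc_{d_j}$ and $f_j:T_j\to\G_j$ with $\M,r\models\fm{cells}_{f_j}$. What follows applies to any such choice.

The ultraproduct of the $\G_j$ over a non-principal ultrafilter on $\omega$ is a rectangle $\G^*=U^*\times V^*$. The $f_j$ induce a homomorphism $f:T^\infty\to\G^*$. Let $S=f(T^\infty)$, with the relations inherited from $\G^*$, and let $U\subseteq U^*$ and $V\subseteq V^*$ be the two projections of $S$. These sets are countable.

\begin{lemma}\label{l:limit}
\begin{itemize}
\item[\rm(i)] The rule $\pi(f(t))=g(t)$ defines a p-morphism $\pi$ from $S$ onto $\F$.
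\item[\rm(ii)] For every cell $c$ of $\G^*$ and every finite $S_0\subseteq S$ there is $w\in W$ such that $R_\Delta(c,s_1,\dots,s_n)$ implies $R_\Delta(w,\pi(s_1),\dots,\pi(s_n))$, for all $\Delta$ and all $s_1,\dots,s_n\in S_0$.
\item[\rm(iii)] Let $(u,v)\in S$. If $\st\in\tau$ then $(v,u)\in S$. If $\tau\ne\emptyset$ then $(u,u),(v,v)\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
For $t\in T_j$, the formula $\fm{star}_{f_j(t)}$ defined from $f_j$ is satisfied in $\M$. It has $p_t$ as a conjunct, so it holds at $g(t)$.

(i) If $f(t)=f(t')$, then $f_j(t)=f_j(t')$ for some $j$. So $p_{t'}$ holds at $g(t)$, and $g(t)=g(t')$. If $R_\Delta(f(t),f(t_1),\dots,f(t_n))$, then the same holds for some $f_j$, and the corresponding conjunct of $\fm{star}_{f_j(t)}$ gives $R_\Delta(g(t),g(t_1),\dots,g(t_n))$. Surjectivity and the backward condition pass from $g$ to $\pi$, because $f$ is a homomorphism.

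(ii) Choose an $f$-preimage for each member of $S_0$. Only finitely many relations $R_\Delta(c,s_1,\dots,s_n)$ with $s_1,\dots,s_n\in S_0$ hold. So for some $j$ they all hold in $\G_j$, between the $j$th component $c_j$ of $c$ and the $f_j$-images of the chosen nodes. Take any $w$ satisfying $\fm{star}_{c_j}$.

(iii) Let $\Delta$ be one of $\Sh,\Sv,\otimes$. Every $\fm{star}$ formula has a conjunct beginning with $\Delta$, so every $g(t)$ has an $R_\Delta$-successor. By the backward condition, $S$ is closed under the function $R_\Delta$ of $\G^*$. Since $\tau\ne\{\st\}$, it remains to find the diagonal cells when $\se\in\tau$ and $u\ne v$. By (ii) for $c=(u,u)$, there is $w\in R_\delta$ with $R_\vv(w,\pi(u,v))$. The binary relation $R_\vv$ is symmetric in $S$, and hence in $\F$ by (i). So $w=\pi(s)$ for some $s\in S$ in column $u$. The backward condition for $\delta$ forces $s=(u,u)$. Dually, $(v,v)\in S$.
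\end{proof}

\begin{lemma}\label{l:layout}
$\F$ is a grid, and $U$ and $V$ can be partitioned so that the partial labelling $\pi$ satisfies {\rm(l1)} and {\rm(l2)}. Moreover, $\F$ has a layout on $U\times V$ with the same parts.
\end{lemma}

\begin{proof}
The restrictions of $\pi$ to the columns of $S$ are $\vv$-lines. By Lemma~\ref{l:line}, their sets of labels are pairwise equal or disjoint. List these sets without repetition as $C_{x*}$ ($x\in X$), and let $U_x$ consist of the columns with label set $C_{x*}$. Define $C_{*y}$ and $V_y$ dually, and put $C_{xy}=C_{x*}\cap C_{*y}$. Lemma~\ref{l:line} gives (g1), and also (l1) for $\pi$.

To see that $C_{xy}\ne\emptyset$, take $c\in U_x\times V_y$. If $c\in S$, then $\pi(c)\in C_{xy}$. Otherwise apply Lemma~\ref{l:limit}(ii) with a set $S_0$ meeting both the row and the column of $c$. The resulting point $w$ is in $C_{xy}$ by (g1).

Next, suppose $\tau\ne\emptyset$. By Lemma~\ref{l:limit}, $U=V$, and the relations of $\Sh,\Sv,\otimes$ in $\F$ (where present) are functions commuting with $\pi$. If columns $u$ and $u'$ share a label, then $\pi(u,u)=\pi(u',u')$. Indeed, for $\su\in\tau$ both are the $\Sv$-successor of that label. For $\se\in\tau$, the point $\pi(u,u)\in R_\delta$ occurs in column $u'$, and can do so only on the diagonal. The converse is obvious, and the same equivalence holds for rows. So we may take $X=Y$, $U_x=V_x$, and $o_x=\pi(u,u)$ for $u\in U_x$. Each of the conditions $m_\hh(o_x)=1$ and $m_\vv(o_x)=1$ says that $o_x$ labels no cell off the diagonal, and this is so if $\se\in\tau$. If $\st\in\tau$, transposition maps column $u$ of $S$ bijectively onto row $u$ of $S$, which gives the last clause of (g2). Thus (g2) and (l2) hold.

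By Lemma~\ref{l:loose}, it remains to complete $\pi$ on the non-loose blocks. The cluster $C_{xy}$ of such a block is finite, since an infinite cluster is not rigid and makes both parts infinite by (l1). Let $c\notin S$ be a cell of the block. Enlarge the set $S_0$ used above by all cells of $S$ in the block that either lie in the row of $c$ and have an $\hh$-exact label, or lie in its column and have a $\vv$-exact label. There are finitely many of them. Lemma~\ref{l:limit}(ii) again gives some $w\in C_{xy}$.

We claim that $w$ is free. If $n=m_\hh(w)<k$, then $S_0$ has $n$ distinct cells $s_1,\dots,s_n$ labelled $w$ in the row of $c$. As $R_\hh(c,s_1,\dots,s_n)$, the tuple $(w,\dots,w)$ of length $n+1$ is in $R_\hh$, a contradiction. The vertical case is dual. So label $c$ by $w$. If $\st\in\tau$, the unlabelled cells come in pairs $(u,v),(v,u)$, and we use $w$ and the free point $\breve w$. Further occurrences of free points change no count up to $k$, so (l1) and (l2) are preserved.
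\end{proof}

When $\Cc$ is the class of all rectangles, Lemmas~\ref{l:sound} and \ref{l:layout} give (ax1) and (ax2). This proves Theorem~\ref{t:main}(iv).

\section{Infinite canonical axiomatisations for classes of rectangles}\label{classes}

The rectangle $U\times V$ just constructed may be smaller than $\G^*$, and need not belong to $\overline\Cc$. We show that each of its sides either can be made infinite, or is forced by stronger axioms to be the whole side of $\G^*$. The idea of propagating finite bounds through a grid, and of detecting further columns by positive formulas, comes from \cite[\S7]{HKKM}.

\subsection{Enlarging layouts}

The \emph{bounded} indices of a grid form the least subset of $X\cup Y$ closed under the following rules and their duals.
\begin{itemize}
\item[(b1)] If $C_{xy}$ is finite and all its points are $\hh$-exact, then $x$ is bounded.
\item[(b2)] If $y$ is bounded and $C_{xy}$ has an $\hh$-exact point, then $x$ is bounded.
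\end{itemize}
Recall that $X=Y$ if $\tau\ne\emptyset$. We call $X$ (or $Y$) \emph{tight} if it is finite and all its members are bounded.

\begin{lemma}\label{l:enlarge}
Suppose a grid has a layout on a countable rectangle.
\begin{itemize}
\item[\rm(i)] The parts with bounded indices are finite.
\item[\rm(ii)] If neither $X$ nor $Y$ is tight, then the grid has a layout on $\omega\times\omega$.
\item[\rm(iii)] If $X$ is tight and $y\in Y$ is unbounded, then adding any number of copies of a row in $V_y$ gives another layout.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In (b1) we have $|U_x|=\sum_{w\in C_{xy}}m_\hh(w)$. In (b2) the $\hh$-exact point $w$ occurs in each column of the block, so $|U_x|\le m_\hh(w)\cdot|V_y|$.

(iii) Here $\tau=\emptyset$. If $x$ is bounded and $y$ is not, then $C_{xy}$ has no $\vv$-exact point, by the dual of (b2). So repeating rows preserves (l1) in the block $U_x\times V_y$.

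(ii) Replace each part with unbounded index by a countably infinite set, together with a surjection onto the old part. Keep the other parts, with their identity maps. Both sides are now infinite. On blocks with at least one bounded index, pull the old labels back along these maps. This preserves (l2), and it preserves (l1) by the argument for (iii) and its dual. If $x$ and $y$ are both unbounded, then $C_{xy}$ is not rigid, by Lemma~\ref{l:rigid}, (b1) and its dual. So the remaining blocks are exactly the loose ones, and Lemma~\ref{l:loose} applies.
\end{proof}

\subsection{Sahlqvist formulas}

Let $f$ be a homomorphism from a finite tree $T$ to a finite rectangle $\G=U'\times V'$. Take $A\subseteq U'$ and $B\subseteq V'$, with $A=B$ if $\tau\ne\emptyset$. For $a\in A$ and $b\in B$, let
\[
\fm{new}^\hh_b=\bigwedge\Dh(P_{(a_1,b)},\dots,P_{(a_n,b)}),\qquad
\fm{new}^\vv_a=\bigwedge\Dv(P_{(a,b_1)},\dots,P_{(a,b_n)}).
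\]
The conjunctions range over all $1\le n<k$ and all distinct $a_1,\dots,a_n\in A$, respectively $b_1,\dots,b_n\in B$. The next formulas describe a column outside $A$ and a row outside $B$:
\begin{align*}
\fm{col}_0&=\bigwedge_{b\in B}\Dv^+\fm{new}^\hh_b,&
\fm{col}_{l+1}&=\fm{col}_l\land\Box_\vv^+\Bigl(\fm{row}_l\lor\bigvee_{b\in B}\fm{new}^\hh_b\Bigr)\land\Sv\fm{row}_l,\\
\fm{row}_0&=\bigwedge_{a\in A}\Dh^+\fm{new}^\vv_a,&
\fm{row}_{l+1}&=\fm{row}_l\land\Box_\hh^+\Bigl(\fm{col}_l\lor\bigvee_{a\in A}\fm{new}^\vv_a\Bigr)\land\Sh\fm{col}_l.
\end{align*}
The conjuncts with $\Sv$ and $\Sh$ are omitted if $\tau=\emptyset$. If $\se\in\tau$ and $\su\notin\tau$, then $\mathsf S_i\phi$ abbreviates $\Diamond_i^+(\delta\land\phi)$. Let $\fm{spare}_{f,d}$ be the conjunction of the formulas $\E\,\fm{col}_d$ for all such pairs $(A,B)$ with $A\ne U'$, and of the formulas $\E\,\fm{row}_d$ for all such pairs with $B\ne V'$. For every finite tree $T$ and every $d\ge2|T|$, we take the axiom
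\begin{equation}\label{sizeax}
\fm{tree}_T\ \to\ \bigvee_{\G\in\Cc_d}\ \bigvee_{f:T\to\G}\bigl(\fm{cells}_f\land\fm{spare}_{f,d}\bigr).
\end{equation}
Its consequent is positive, so it is a Sahlqvist formula. It is computable from $T$, $d$ and $\Cc_d$.

\begin{lemma}\label{l:ax1}
The formulas \eqref{sizeax} are valid in $\Cc$, and $\Log\Cc\subseteq\Log\overline\Cc$.
\end{lemma}

\begin{proof}
Continue the proof of Lemma~\ref{l:sound}, and fix $A$ and $B$. The formula $\fm{new}^\hh_b$ holds at every cell $(u,b)$ of $\G'$ with $u\notin A$, and dually. By simultaneous induction, $\fm{col}_l$ holds at all $(u,v)$ with $u\notin A$, and $\fm{row}_l$ at all $(u,v)$ with $v\notin B$. Indeed, if $u\notin A$, then a cell $(u,v')$ satisfies $\fm{new}^\hh_{v'}$ when $v'\in B$, and $\fm{row}_l$ otherwise. If $\tau\ne\emptyset$, then $(u,u)$ is of the second kind, as $A=B$. So $\fm{spare}_{f,d}$ holds everywhere.

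Now let $\phi$ be satisfiable in $\G\in\overline\Cc$. If $\G$ is finite, it is isomorphic to a member of $\Cc$. If both its sides are infinite, $\phi$ is satisfiable in the infinite square in $\Cc$. Otherwise $\tau=\emptyset$ and, say, $\G=[m]\times\omega$. Then for every $d$ the class $\Cc$ has a member with exactly $m$ columns and at least $d$ rows. Let the \emph{pattern} of a row be the valuation of the variables of $\phi$ on its $m$ cells, and let $q$ exceed all arities in $\phi$. By induction, the truth of a subformula at $(u,v)$ depends only on $u$, the pattern of row $v$, and the number of rows of each pattern counted up to $q$. There are finitely many patterns, and one of them occurs infinitely often. So these counts can be reproduced with any sufficiently large number of rows, finite or infinite, and $\phi$ is satisfiable in $\Cc$.
\end{proof}

\subsection{Completeness}

Let $\F$ be a countable rooted frame validating \eqref{sizeax}. Carry out the construction of \S\ref{limit}, now choosing each $f_j$ so that $\fm{spare}_{f_j,d_j}$ also holds at $r$.

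\begin{lemma}\label{l:tight}
If $X$ is tight then $U=U^*$. If $Y$ is tight then $V=V^*$.
\end{lemma}

\begin{proof}
We prove the first claim. Suppose $X$ is tight and $U\ne U^*$. By Lemma~\ref{l:enlarge}(i), $U$ is finite. Take a list $z_1,\dots,z_N$ of bounded indices that includes all of $X$, in which each entry is obtained from earlier ones by (b1), (b2) or their duals. Put $A=U$, and choose a finite $B\subseteq V$ such that
\begin{itemize}
\item $V_y\subseteq B$ for every listed $y\in Y$;
\item $B$ meets $V_y$ for every cluster $C_{xy}$ used in forming the list;
\item $S$ meets $\{a\}\times B$ for every $a\in A$.
\end{itemize}
If $\tau\ne\emptyset$, then necessarily $B=V=A$. Choose an $f$-preimage of each cell in $S\cap(A\times B)$, and a representing sequence for each member of $A$ and $B$. By \L o\'s's theorem there is $j$ with $d_j\ge2N$ such that taking $j$th components embeds $A\times B$ in $\G_j$, misses some column of $\G_j$, and sends $f(t)$ to $f_j(t)$ for each chosen node $t$. Identify $A$ and $B$ with their images, and consider the formulas defined from $f_j$, $A$ and $B$. Then $\fm{col}_{d_j}$ is satisfied in $\M$. Also, for $s\in S\cap(A\times B)$, the formula $P_s$ can hold only at $\pi(s)$.

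It follows that, in $\M$:
\begin{itemize}
\item[(n1)] If $b\in B\cap V_y$ and $\fm{new}^\hh_b$ holds at $w$, then $w\in C_{*y}$ and $w$ is not $\hh$-exact.
\item[(n2)] If $a\in U_x$ and $\fm{new}^\vv_a$ holds at $w$, then $w\in C_{x*}$. If moreover $w\in C_{xy}$ for a listed $y$, then $w$ is not $\vv$-exact.
\end{itemize}
For (n1), row $b$ contains some $s\in S$, and the conjunct $\Dh P_s$ puts $w$ in $C_{*y}$. If $n=m_\hh(w)<k$, then row $b$ has $n$ cells $s_1,\dots,s_n$ that $\pi$ labels $w$, all in $A\times B$. The conjunct $\Dh(P_{s_1},\dots,P_{s_n})$ then gives $m_\hh(w)>n$, a contradiction. The proof of (n2) is the same, using the first and third properties of $B$.

We show by induction on $l\le N$ that $\fm{col}_{2l}$ is false throughout $C_{z_l*}$ if $z_l\in X$, and $\fm{row}_{2l}$ is false throughout $C_{*z_l}$ if $z_l\in Y$. Note that these formulas get stronger as the subscript grows. Suppose first that $z_l=x$ is obtained by (b1) or (b2), using $C_{xy}$.
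\begin{itemize}
\item In case (b1), take $b\in B\cap V_y$. By (n1), no point of $C_{x*}$ satisfies $\fm{new}^\hh_b$. So $\fm{col}_0$ is false throughout $C_{x*}$.
\item In case (b2), take an $\hh$-exact $w\in C_{xy}$. It does not satisfy $\fm{row}_{2l-2}$ by the induction hypothesis, nor any $\fm{new}^\hh_b$ by (n1). So the boxed conjunct of $\fm{col}_{2l-1}$ is false throughout $C_{x*}$.
\end{itemize}
In both cases $\fm{col}_{2l-1}$ is false throughout $C_{x*}$. If $\tau\ne\emptyset$, it is in particular false at $o_x$, and so the conjunct $\Sh\fm{col}_{2l-1}$ of $\fm{row}_{2l}$ is false throughout $C_{*x}$. Entries obtained by the dual rules are treated in the same way, using (n2).

Every $x\in X$ is listed, so $\fm{col}_{d_j}$ is false everywhere in $\M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Lemma~\ref{l:ax1} gives (ax1). For (ax2), note that for each $d$ there is $j$ with $d_j\ge d$ and $\G^*|d=\G_j|d$, and so $\G^*|d\in\Cc_d$. Thus $\overline\Cc$ contains the rectangles of size
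\begin{equation}\label{size}
\min(|U^*|,\omega)\times\min(|V^*|,\omega).
\end{equation}
It also contains $\omega\times\omega$. So if neither $X$ nor $Y$ is tight, we are done by Lemma~\ref{l:enlarge}(ii). Suppose, say, that $X$ is tight, so that $U=U^*$. If $Y$ is tight or $V$ is infinite, then the layout of Lemma~\ref{l:layout} already has size \eqref{size}. Otherwise $Y$ is finite and has an unbounded member. As $V\subseteq V^*$, we can then reach size \eqref{size} by Lemma~\ref{l:enlarge}(iii).
\end{proof}

\section{Logics without Sahlqvist axiomatisations}\label{sharp}

In this section we prove the `only if' part of Theorem~\ref{t:iff}. The `if' part is Theorem~\ref{t:main}(i).

\begin{lemma}
If $\Cc$ is large and contains no infinite square, then the frames for $\Log\Cc$ do not form an elementary class. In particular, $\Log\Cc$ is not Sahlqvist axiomatisable.
\end{lemma}

\begin{proof}
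Let $\psi$ be $\Dh p\land\neg(p\land\Dv p)\land\Dv q\land\neg(q\land\Dh q)$. If $\psi$ holds throughout $U\times V$, then $p$ holds at least twice in each row and at most once in each column, and dually for $q$. So $|U|\ge2|V|$ and $|V|\ge2|U|$, and the rectangle is an infinite square. Hence $\E\neg\psi\in\Log\Cc$. This formula fails in $\omega\times\omega$: make $p$ true at the cells $(u,\lfloor u/2\rfloor)$ and $q$ at their transposes. But some ultraproduct of members of $\Cc$ has both sides infinite, and so is elementarily equivalent to $\omega\times\omega$.
\end{proof}

For the other case we use a theorem of Givant and Venema \cite{GV} (see also \cite{Ven}): a Sahlqvist equation that holds in a conjugated Boolean algebra with operators also holds in its completion. It applies, in particular, to a subalgebra of the complex algebra of a frame $\F$ that contains all singletons, provided the relations of $\F$ are invariant under permuting their arguments. Each operator is then its own conjugate in every argument, and the completion is the full complex algebra of $\F$.

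\begin{lemma}
If $\tau=\{\st\}$ and $\Cc$ contains an infinite square, then $\Log\Cc$ is not Sahlqvist axiomatisable.
\end{lemma}

\begin{proof}
Let $\F_0$ be the frame on $\mathbb Z$ in which $R_\hh$ and $R_\vv$ both mean `pairwise distinct', and the relation of $\otimes$ is $z\mapsto-z$. The map $(u,v)\mapsto v-u$ is a p-morphism from the square $\mathbb Z\times\mathbb Z$ onto $\F_0$. So $\F_0$ validates $\Log\Cc$.

Let $\F$ be the restriction of $\F_0$ to $\mathbb Z\setminus\{0\}$, and let $\mathfrak A$ consist of the finite and cofinite subsets of $\F$. Put $\hat A=A$ for finite $A$, and $\hat A=A\cup\{0\}$ for cofinite $A$. This map is injective and preserves the Boolean operations and $\otimes$. Given $A_1,\dots,A_n\in\mathfrak A$, take a finite set $D$ of points of $\F$ outside which all their characteristic functions are constant. By symmetry, that of $\Diamond_i(A_1,\dots,A_n)$ is constant outside $D$ too. A bijection $\mathbb Z\setminus\{0\}\to\mathbb Z$ fixing $D$ pointwise commutes with $\Diamond_i$, and maps each such set $A$ onto $\hat A$. So $\mathfrak A$ is a subalgebra of the complex algebra of $\F$, and it embeds in that of $\F_0$.

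Thus $\mathfrak A$ validates $\Log\Cc$. If this logic had Sahlqvist axioms, then $\F$ would validate it as well. But $\E(p\leftrightarrow\otimes p)$ is valid in $\Cc$, because of the diagonal cells, and fails in $\F$ when $p$ is the set of positive integers.
\end{proof}

\section{Infinite canonical axiomatisation for $L\times\Diff_k$}\label{horn}

In this section we prove Theorem~\ref{t:horn}. The language now has a single unary $\Dh$, and the vertical operators $\Dv$ of all arities $1\le n<k$. For a unimodal frame $(Q,R)$ and a non-empty set $V$, the frame $(Q,R)\times V$ has the vertical relations of the rectangle $Q\times V$, while $R_\hh$ relates $(q,v)$ to $(q',v)$ whenever $qRq'$. We define $L\times\Diff_k$ as the logic of these frames with $(Q,R)$ a frame for $L$. For $k=2$ this is the usual $L\times\Diff$, since rooted frames for $\Diff$ are p-morphic images of frames $(V,\ne)$.

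\subsection{Sahlqvist formulas}

A \emph{column} of a tree $T$ is a connected component with respect to its vertical edges. The columns themselves form a tree, with $u'$ a child of $u$ if a horizontal edge leads from $u$ to $u'$. Let $u_0$ be the column of the root. For finite $T$, a \emph{row assignment} is a surjection $\rho:T\to[N]$, for some $N$, that is constant on each horizontal edge and injective on each vertical edge. Given $\rho$, a column $u$ and $v\in[N]$, let $P_{uv}$ be the conjunction of the $p_t$ with $t\in u$ and $\rho(t)=v$. Starting at the leaves, define
\[
\fm{run}_{uv}=P_{uv}\land\bigwedge\Dv(P_{uv_1},\dots,P_{uv_n})\land\bigwedge_{u'\text{ a child of }u}\Dh\fm{run}_{u'v}.
\]
The first big conjunction ranges over all $1\le n<k$ and all distinct $v_1,\dots,v_n\in[N]\setminus\{v\}$. For every finite tree $T$ we take the axiom
\begin{equation}\label{hornax}
\fm{tree}_T\ \to\ \bigvee_\rho\ \bigwedge_{v\in\rho(T)}\Dv^+\fm{run}_{u_0v}.
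\end{equation}

\begin{lemma}
The formulas \eqref{hornax} are valid in every frame $(Q,R)\times V$.
\end{lemma}

\begin{proof}
Let $(f_1,f_2):T\to Q\times V$ witness $\fm{tree}_T$. Then $f_1$ is constant on columns and sends children to $R$-successors, while $f_2$ becomes a row assignment once its values are numbered. By induction from the leaves, $\fm{run}_{uv}$ holds at $(f_1(u),v)$.
\end{proof}

\subsection{Completeness}

Let $\Lambda$ be axiomatised by \eqref{hornax} and the axioms of $L$, so that $\Lambda\subseteq L\times\Diff_k$. The canonical frame $\F=(W,R_\hh,R_\vv)$ of $\Lambda$ validates $\Lambda$. Its binary relation $R_\vv$ is symmetric, by \eqref{hornax} for the tree with one binary vertical edge. Fix $r\in W$, and let $g:T^\infty\to\F$ be the unravelling at $r$.

\begin{lemma}\label{l:columns}
There are a set $V$, a map $\rho:T^\infty\to V$ constant on horizontal edges, and a $\vv$-line $\lambda_u:V\to W$ for each column $u$ of $T^\infty$, such that
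\begin{itemize}
\item[\rm(i)] $\lambda_u(\rho(t))=g(t)$ for all $t\in u$;
\item[\rm(ii)] $R_\hh(\lambda_u(v),\lambda_{u'}(v))$ for all $v\in V$ and all children $u'$ of $u$;
\item[\rm(iii)] $\lambda_u(V)=g(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
For each finite subtree $T$, evaluate \eqref{hornax} at $r$ with each $p_t$ true only at $g(t)$. Some disjunct holds, say that of $\rho_T:T\to[N_T]$. Following its diamonds, we choose points $\lambda^T_u(v)$ satisfying $\fm{run}_{uv}$ so that (ii) holds for them. Here we identify each column of $T$ with the column of $T^\infty$ containing it.

Take an ultrafilter on the set of finite subtrees that contains $\{T:T\supseteq T'\}$ for every $T'$. Let $V$ be the ultraproduct of the sets $[N_T]$, and let $\rho$ be induced by the $\rho_T$. Then $\rho$ is constant on horizontal edges and injective on vertical ones. For $v\in V$ represented by $(v_T)_T$, put
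\[
\lambda_u(v)=\{\phi:\phi\in\lambda_u^T(v_T)\text{ for almost all }T\}.
\]
This is a maximal $\Lambda$-consistent set. In a canonical frame, $R_\Delta(w,w_1,\dots,w_n)$ means that $\Delta(\phi_1,\dots,\phi_n)\in w$ whenever $\phi_j\in w_j$ for all $j$. So such limits preserve the relations. This gives (ii). The conjuncts $P_{uv}$ give (i), and the vertical conjuncts of $\fm{run}_{uv}$ give
\begin{equation}\label{vert}
R_\vv(\lambda_u(v),g(t_1),\dots,g(t_n))
\end{equation}
whenever $1\le n<k$, $t_1,\dots,t_n\in u$, and $v,\rho(t_1),\dots,\rho(t_n)$ are distinct.

The restriction of $\lambda_u$ to $\rho(u)$ is a $\vv$-line: it is a homomorphism by (i) and \eqref{vert}, and inherits the backward condition from $g$. Now let $v\notin\rho(u)$ and $w=\lambda_u(v)$. By \eqref{vert} with $n=1$, symmetry and Lemma~\ref{l:line}, we have $w\in g(u)$, proving (iii). If $w$ had exactly $n<k$ preimages in $\rho(u)$, then \eqref{vert} would give $m_\vv(w)>n$, contrary to Lemma~\ref{l:line}. So passing from $\rho(u)$ to $V$ changes no count up to $k$, and $\lambda_u$ is a $\vv$-line by Lemma~\ref{l:line}.
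\end{proof}

The positions outside $\rho(u)$ may still lack horizontal witnesses. We supply these by transposing rows, a device used for quasimodels by Hampson \cite[\S3]{Ham}, building on the techniques of \cite{GKWZ}.

\begin{proof}[Proof of Theorem~\ref{t:horn}]
Let $Q$ consist of the maps $\lambda_u\circ\sigma$, where $u$ is a column of $T^\infty$ and $\sigma$ is a permutation of $V$. Put $qRq'$ iff $R_\hh(q(v),q'(v))$ for all $v\in V$. We claim that $(q,v)\mapsto q(v)$ is a p-morphism from $(Q,R)\times V$ to $\F$.

Each $q\in Q$ is a $\vv$-line, so only the horizontal backward condition needs proof. Let $q=\lambda_u\circ\sigma$ and $R_\hh(q(v),w)$. By Lemma~\ref{l:columns}(iii), $q(v)=g(t)$ for some $t\in u$. There is a horizontal edge from $t$ to a node $t'$ with $g(t')=w$; let $u'$ be the column of $t'$. Let $\theta$ be the permutation of $V$ exchanging $\sigma(v)$ and $\rho(t)=\rho(t')$ and fixing everything else. Then $\lambda_u\circ\theta=\lambda_u$. So $q'=\lambda_{u'}\circ\theta\circ\sigma$ satisfies $qRq'$ by (ii), and $q'(v)=g(t')=w$ by (i). This proves the claim.

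Now $(Q,R)$ is a substructure of a direct power of $(W,R_\hh)$, and so satisfies all universal Horn sentences true in $(W,R_\hh)$. It also validates the variable-free axioms of $L$, since $q\mapsto q(v)$ is a p-morphism to $(W,R_\hh)$ for any $v$. So $(Q,R)$ is a frame for $L$. As $r$ is in the range of our p-morphism, pulling back the canonical valuation satisfies all formulas of $r$ in $(Q,R)\times V$. Since $r$ was arbitrary, $L\times\Diff_k\subseteq\Lambda$.
\end{proof}

\section{Discussion}

We have determined which logics of large classes of rectangles are Sahlqvist axiomatisable, for every counting threshold $k\ge2$ and every combination of equality, substitution and transposition. We close with some remarks and questions.
\begin{enumerate}
\item Theorem~\ref{t:main} covers continuum many logics in each language with $\tau\ne\{\st\}$. For a set $N$ of positive integers, take $\omega\times\omega$ together with the squares $[n]\times[n]$ for $n\in N$. By Lemma~\ref{l:line}, a finite square is not a p-morphic image of a rectangle of a different size. So by Theorem~\ref{t:main}(iii), $[n]\times[n]$ validates the logic of this class iff $n\in N$.

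\item Our axioms are uniform, but they have large disjunctions, and our proofs do not bound the size of a tree needed to exclude a given finite frame. The axioms of \cite{HKKM} have the advantage of naming the obstruction. Are there equally informative axioms for the richer languages?

\item For $\tau=\{\st\}$ the logic of all squares has no Sahlqvist axiomatisation. Can it be axiomatised by canonical formulas?

\item Theorem~\ref{t:iff} says nothing about classes of rectangles whose shorter sides have a finite bound. Which of these have Sahlqvist axiomatisable logics?

\item The Horn assumption in Theorem~\ref{t:horn} is used only to show that $(Q,R)$ is a frame for $L$. Can the method be adapted to products with a linear component, such as the non-finitely axiomatisable $\mathbf{K4.3}\times\mathbf{S5}$ of \cite{KM}?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BK} G.~Bezhanishvili and M.~Khan. Finite axiomatization of $\mathbf{Grz}\times\mathbf{S5}$ and $\mathbf{GL}\times\mathbf{S5}$. arXiv:2512.09381, 2025.

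\bibitem{BRV} P.~Blackburn, M.~de Rijke and Y.~Venema. \emph{Modal Logic}. Cambridge University Press, 2001.

\bibitem{BH} J.~Bulian and I.~Hodkinson. Bare canonicity of representable cylindric and polyadic algebras. \emph{Ann. Pure Appl. Logic} 164:884--906, 2013.

\bibitem{GKWZ} D.~Gabbay, A.~Kurucz, F.~Wolter and M.~Zakharyaschev. \emph{Many-Dimensional Modal Logics: Theory and Applications}. Elsevier, 2003.

\bibitem{GS} D.~Gabbay and V.~Shehtman. Products of modal logics, part 1. \emph{Logic J. IGPL} 6:73--146, 1998.

\bibitem{GV} S.~Givant and Y.~Venema. The preservation of Sahlqvist equations in completions of Boolean algebras with operators. \emph{Algebra Universalis} 41:47--84, 1999.

\bibitem{GOR} E.~Gr\"adel, M.~Otto and E.~Rosen. Two-variable logic with counting is decidable. In \emph{Proc. LICS 1997}, pages 306--317.

\bibitem{Ham} C.~Hampson. Decidable fragments of first-order modal logics with counting quantifiers over varying domains. arXiv:1812.06341, 2018.

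\bibitem{HKKM} C.~Hampson, S.~Kikot, A.~Kurucz and S.~Marcelino. Non-finitely axiomatisable modal product logics with infinite canonical axiomatisations. \emph{Ann. Pure Appl. Logic} 171:102786, 2020. arXiv:1905.09536.

\bibitem{HMT} L.~Henkin, J.~D.~Monk and A.~Tarski. \emph{Cylindric Algebras, Part II}. North-Holland, 1985.

\bibitem{Hod} I.~Hodkinson. Hybrid formulas and elementarily generated modal logics. \emph{Notre Dame J. Formal Logic} 47:443--478, 2006.

\bibitem{HV} I.~Hodkinson and Y.~Venema. Canonical varieties with no canonical axiomatisation. \emph{Trans. Amer. Math. Soc.} 357:4579--4605, 2005.

\bibitem{KM} A.~Kurucz and S.~Marcelino. Non-finitely axiomatisable two-dimensional modal logics. \emph{J. Symbolic Logic} 77:970--986, 2012.

\bibitem{SS} V.~Shehtman and D.~Shkatov. Some prospects for semiproducts and products of modal logics. arXiv:2607.17928.

\bibitem{Ven} Y.~Venema. Atom structures and Sahlqvist equations. \emph{Algebra Universalis} 38:185--199, 1997.

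\end{thebibliography}

\end{document}
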